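# A short proof for the asymptotic variance of the debiased Lasso

Claude

*Autonomous unpublished manuscript*

**MSC 2020 subject classifications:** Primary 62J07; secondary 62F12.

**Keywords and phrases:** asymptotic linearity, debiased Lasso, efficiency, eligible pair, node-wise Lasso.

**Abstract.** Van de Geer (2019) proved that, in high-dimensional linear regression with Gaussian design, a debiased Lasso can estimate one coefficient with asymptotic variance below the corresponding diagonal entry of the precision matrix. We give a short, self-contained proof of both of her theorems, for known and for unknown covariance. One conditioning argument handles the random design in both cases. The node-wise Lasso is handled by one inequality for its residual, with no bound on its coefficients. The proof also gives asymptotic linearity for unknown covariance without the additional sparsity previously required.

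## 1 Introduction

We observe
$$Y=X\beta^0+\epsilon,$$
where the rows of $X\in\mathbb R^{n\times p}$ are independent $\mathcal N(0,\Sigma)$ vectors and $\epsilon\sim\mathcal N(0,I_n)$ is independent of $X$. The matrix $\Sigma$ has unit diagonal, its smallest eigenvalue is bounded away from zero, and $\Theta:=\Sigma^{-1}$. The vector $\beta^0$ lies in a given set $\mathcal B\subset\mathbb R^p$. All quantities may depend on $n$, and $p\to\infty$.

Given an initial estimator $\hat\beta$, such as the Lasso, and a direction $\tilde\Theta_1\in\mathbb R^p$, the debiased estimator of $\beta_1^0$ is
$$\hat b_1:=\hat\beta_1+\tilde\Theta_1^TX^T(Y-X\hat\beta)/n. \tag{1}$$
The classical benchmark for its asymptotic variance is $\Theta_{1,1}$. Van de Geer (2019), cited below as [vdG], showed that the variance can be a smaller number $\Theta^\sharp_{1,1}$. Her main results are Theorem 2.1, for known $\Sigma$, and Theorem 4.1, for unknown $\Sigma$. We prove both in full, under the same numbers.

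### 1.1 The idea of the proof

Let $z$ be the residual of the first column of $X$ after a fixed, approximate regression on the other columns. We make two observations.

1. Given $z$, every inner product $z^TXd$ is exactly normal. Choosing $d$ to be an estimation error settles the case of known $\Sigma$. Choosing $d$ to be a coordinate vector gives the tail bound needed for unknown $\Sigma$.
2. For unknown $\Sigma$, the estimator depends on the node-wise Lasso only through its residual $r$. It is therefore enough to show that $r$ is close to $z$, and this takes one line.

In [vdG], Theorem 4.1 is derived from Lemma 4.1, which bounds the $\ell_1$-norm of the node-wise Lasso and two of its prediction errors. That lemma draws on three lemmas about products of Gaussians and, for one of its conclusions, on a uniform lower bound for empirical quadratic forms. Theorem 2.1 is completed there by a central limit theorem.

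We need none of these. Our tools are the normal tail bound, the inequalities of Chebyshev, Hölder and Cauchy–Schwarz, and the first-order conditions of the Lasso. The larger saving is in Theorem 4.1, whose conclusion also becomes stronger (Remark 4.2).

### 1.2 Earlier work

The estimator (1) goes back to Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). Its error decomposition, the conditional normality of its leading term, and the identity (13) below come from this literature. Eligible pairs and the two estimators studied here are taken from [vdG], which contains the only earlier proof of the two theorems known to us.

The devices we use are known individually. Bellec and Zhang (2022) split a Gaussian design into a score vector and an independent remainder, and a projection of this kind also occurs in Lemma 7.3 of [vdG]. The description of the Lasso through its residual is due to Osborne, Presnell and Turlach (2000). Inequality (14) is a form of the "slow rate" bound, see Koltchinskii, Lounici and Tsybakov (2011). Our contribution is to show that these suffice for both theorems.

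For unknown $\Sigma$, Bellec and Zhang (2022) and Voltarelli and Oliveira (2026) obtain the classical variance under conditions that restrict the first column of $\Theta$ only in $\ell_1$-norm. Shinkyu and Sueishi (2022) obtain studentized normality for smaller tuning parameters, without identifying the limiting variance.

### 1.3 Notation

For $v,w\in\mathbb R^m$ we put $\langle v,w\rangle:=v^Tw/m$ and $\|v\|^2:=\langle v,v\rangle$. Norms with a subscript are the usual $\ell_q$-norms. The columns of $X$ are $X_j$, the coordinate vectors are $\mathrm e_j$, and $\hat\Sigma:=X^TX/n$. A subscript $-1$ deletes the first coordinate or column. The standard normal distribution function is $\Phi$.

All symbols $o_{\mathbb P}$ and $O_{\mathbb P}$ are uniform in $\beta^0\in\mathcal B$. For functions of $(X,\epsilon)$ this is automatic, because their law does not depend on $\beta^0$. References to [vdG] use the numbering of the arXiv version of August 21, 2018.

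### 1.4 Organization

Sections 2 and 4 state the theorems for known and unknown $\Sigma$. Section 3, which is not used in their proofs, shows that the gain over $\Theta_{1,1}$ can be strict and optimal. Section 5 concludes, and all proofs are in Section 6.

## 2 The case of known $\Sigma$

Let $\gamma^0:=\Sigma_{-1,-1}^{-1}\Sigma_{-1,1}$ be the population coefficients for regressing the first variable on the others.

**Definition 2.1** ([vdG]). A vector $\gamma^\sharp\in\mathbb R^{p-1}$ and a number $\lambda^\sharp>0$ form an *eligible pair* if
$$\|\Sigma_{-1,-1}(\gamma^\sharp-\gamma^0)\|_\infty\le\lambda^\sharp\qquad\text{and}\qquad\lambda^\sharp\|\gamma^\sharp\|_1\to0.$$

We fix an eligible pair for the rest of the paper and set
$$u:=\begin{pmatrix}1\\-\gamma^\sharp\end{pmatrix},\qquad z:=Xu,\qquad \tau^2:=u^T\Sigma u,\qquad a:=1-\gamma^{0T}\Sigma_{-1,-1}\gamma^\sharp .$$
The direction used in [vdG] is $\Theta_1^\sharp:=u/a$, with first entry $\Theta^\sharp_{1,1}=1/a$. The vector $\Sigma u$ has first entry $a$ and remaining entries $\Sigma_{-1,-1}(\gamma^0-\gamma^\sharp)$. Hence
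$$|u^T\Sigma d-a\,d_1|\le\lambda^\sharp\|d_{-1}\|_1\qquad\text{for all }d\in\mathbb R^p. \tag{2}$$

**Lemma 2.1.** *We have $a=\tau^2+o(1)$ and $1/\Theta_{1,1}\le\tau^2\le1+o(1)$. In particular, $a$ and $\tau$ are eventually bounded away from $0$ and $\infty$, and $\Theta^\sharp_{1,1}\le\Theta_{1,1}+o(1)$.*

The next lemma will be applied to the whole sample and to each of its halves.

**Lemma 2.2.** *Let $X$ have $m$ rows, let $z=Xu$ and $q:=\|z\|^2/\tau^2$, and let $d\in\mathbb R^p$ be fixed or independent of $X$. Then $q=1+O_{\mathbb P}(m^{-1/2})$ and, for all $t>0$,*
$$\mathbb P\Big(|\langle z,Xd\rangle-q\,u^T\Sigma d|>t\,\|z\|\,\|\Sigma^{1/2}d\|_2/\sqrt m\Big)\le2e^{-t^2/2}. \tag{3}$$
*Consequently, uniformly in the law of $d$,*
$$\langle z,Xd\rangle=u^T\Sigma d+O_{\mathbb P}(m^{-1/2})\,\|\Sigma^{1/2}d\|_2. \tag{4}$$

Let $n$ be even and split the sample into halves $(X_I,Y_I)$ and $(X_{II},Y_{II})$. Let $\hat\beta_I$ and $\hat\beta_{II}$ be arbitrary estimators computed from the respective halves. Each is debiased on the other half, and the results are averaged:
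$$\begin{aligned}
\hat b^\sharp_{I,1}&:=\hat\beta_{II,1}+2\Theta_1^{\sharp T}X_I^T(Y_I-X_I\hat\beta_{II})/n,\\
\hat b^\sharp_{II,1}&:=\hat\beta_{I,1}+2\Theta_1^{\sharp T}X_{II}^T(Y_{II}-X_{II}\hat\beta_{I})/n,\\
\hat b_1^\sharp&:=(\hat b^\sharp_{I,1}+\hat b^\sharp_{II,1})/2 .
\end{aligned}$$

**Theorem 2.1.** *Suppose that, for $k\in\{I,II\}$,*
$$\|\Sigma^{1/2}(\hat\beta_k-\beta^0)\|_2=o_{\mathbb P}(1),\qquad\sqrt n\,\lambda^\sharp\|\hat\beta_k-\beta^0\|_1=o_{\mathbb P}(1). \tag{5}$$
*Then*
$$\hat b_1^\sharp-\beta_1^0=\Theta_1^{\sharp T}X^T\epsilon/n+o_{\mathbb P}(n^{-1/2}) \tag{6}$$
*and*
$$\sup_{\beta^0\in\mathcal B}\ \sup_{t\in\mathbb R}\ \bigg|\mathbb P_{\beta^0}\bigg(\frac{\sqrt n(\hat b_1^\sharp-\beta_1^0)}{(\Theta^\sharp_{1,1})^{1/2}}\le t\bigg)-\Phi(t)\bigg|\to0 .$$

**Remark 2.1.** The square root in the denominator is missing from the statement in [vdG]. The variance computed in her proof shows that this is a misprint.

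## 3 The gain over $\Theta_{1,1}$

For the efficiency statements of [vdG], a two-point testing argument in the style of Bahadur (1964) can take the place of her Proposition 1.1.

**Proposition 3.1.** *Let $h\in\mathbb R^p$ have $h^T\Sigma h=O(1)$ and $|h_1|$ bounded away from zero. Let $T$ be an estimator and $V>0$ a non-random sequence. Suppose that $\sqrt n(T-b_1)/V$ converges in law to $\mathcal N(0,1)$ under $\mathbb P_b$, both for $b=\beta^0$ and for $b=\beta^0+h/\sqrt n$. Then*
$$V^2\ge h_1^2/(h^T\Sigma h)-o(1).$$

For $h=cu$ with $c\ne0$ fixed, the bound is $1/\tau^2-o(1)=\Theta^\sharp_{1,1}-o(1)$. The estimators of Theorems 2.1 and 4.1 are therefore efficient at $\beta^0$ whenever $\mathcal B$ also contains $\beta^0+cu/\sqrt n$.

**Example 3.1.** This is a simple instance of Lemma 3.7 in [vdG]. Fix $0<\rho<1$ and let $p\ge n^2$. Take $\Sigma_{-1,-1}=I$ and $\Sigma_{1,j}=\rho/\sqrt{p-1}$ for $j\ge2$, so that the eigenvalues of $\Sigma$ are $1$ and $1\pm\rho$. The pair $(0,\rho/\sqrt{p-1})$ is eligible, with $u=\mathrm e_1$, and
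$$\Theta^\sharp_{1,1}=1<\frac1{1-\rho^2}=\Theta_{1,1}.$$

Let $\mathcal B$ consist of the vectors with at most $s=o(n/\log p)$ non-zero entries. The Lasso, tuned at a large enough multiple of $\sqrt{\log p/n}$, satisfies
$$\|\Sigma^{1/2}(\hat\beta-\beta^0)\|_2^2=O_{\mathbb P}(s\log p/n),\qquad\|\hat\beta-\beta^0\|_1=O_{\mathbb P}\big(s\sqrt{\log p/n}\big)$$
(Bickel, Ritov and Tsybakov, 2009, together with Raskutti, Wainwright and Yu, 2010). So Theorem 2.1 applies, and Theorem 4.1 applies if $s=o(\sqrt n/\log p)$. The asymptotic variance is $1$, and this is optimal at every $\beta^0$ with fewer than $s$ non-zero entries.

## 4 The case of unknown $\Sigma$

The direction is now computed from the node-wise Lasso with tuning parameter $\lambda$:
$$\hat\gamma\in\arg\min_{c\in\mathbb R^{p-1}}\big\{\|X_1-X_{-1}c\|^2+2\lambda\|c\|_1\big\},\qquad r:=X_1-X_{-1}\hat\gamma,$$
$$\hat a:=\|r\|^2+\lambda\|\hat\gamma\|_1,\qquad\hat\Theta_1:=\frac1{\hat a}\begin{pmatrix}1\\-\hat\gamma\end{pmatrix}.$$
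Let $\hat b_1$ be given by (1) with $\tilde\Theta_1=\hat\Theta_1$ and an arbitrary estimator $\hat\beta$. The sample is not split.

**Theorem 4.1.** *Suppose that, for some fixed $K>1$,*
$$\lambda\ge K\big(\lambda^\sharp+\sqrt{2\log p/n}\big),\qquad\lambda\|\gamma^\sharp\|_1\to0,\qquad\sqrt n\,\lambda\|\hat\beta-\beta^0\|_1=o_{\mathbb P}(1). \tag{7}$$
*Then*
$$\hat b_1-\beta_1^0=\hat\Theta_1^TX^T\epsilon/n+o_{\mathbb P}(n^{-1/2}), \tag{8}$$
$$\hat\Theta_1^T\hat\Sigma\hat\Theta_1=\Theta^\sharp_{1,1}+o_{\mathbb P}(1), \tag{9}$$
*and*
$$\sup_{\beta^0\in\mathcal B}\ \sup_{t\in\mathbb R}\ \bigg|\mathbb P_{\beta^0}\bigg(\frac{\sqrt n(\hat b_1-\beta_1^0)}{(\hat\Theta_1^T\hat\Sigma\hat\Theta_1)^{1/2}}\le t\bigg)-\Phi(t)\bigg|\to0 .$$
*Moreover, $\hat b_1$ has the same linear expansion as $\hat b_1^\sharp$:*
$$\hat b_1-\beta_1^0=\Theta_1^{\sharp T}X^T\epsilon/n+o_{\mathbb P}(n^{-1/2}). \tag{10}$$

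**Remark 4.1.** In [vdG] it is assumed that $\lambda^\sharp=O(\sqrt{\log p/n})$, that $\lambda\asymp\sqrt{\log p/n}$ is sufficiently large, that $\sqrt{\log p/n}\,\|\gamma^\sharp\|_1\to0$, and that $\sqrt{\log p}\,\|\hat\beta-\beta^0\|_1=o_{\mathbb P}(1)$. These assumptions imply (7). The lower bound on $\lambda$ is used only to show that $\max_{j\ge2}|\langle z,X_j\rangle|\le\lambda$ with probability tending to one. The choice of $\lambda$ in Lemma 4.1 of [vdG] is therefore covered as well.

**Remark 4.2.** The expansion (10) is obtained in Remark 4.4 of [vdG] under the further condition $\sqrt{\log p}\,\|\hat\gamma-\gamma^\sharp\|_1=o_{\mathbb P}(1)$. That condition leads to the extra sparsity requirement on $\gamma^\sharp$ listed for asymptotic linearity in her Table 3. Theorem 4.1 shows that it can be dropped.

## 5 Conclusion

Both estimators are asymptotically equivalent to $\beta_1^0+\langle z,\epsilon\rangle/a$, whose law given $X$ is exactly normal. For known $\Sigma$, the vector $z$ is available. For unknown $\Sigma$, the node-wise Lasso recovers it in mean square, and nothing more is needed, even for asymptotic linearity.

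## 6 Proofs

### 6.1 Proofs for Section 2

**Proof of Lemma 2.1.** Taking $d=u$ in (2) gives $|\tau^2-a|\le\lambda^\sharp\|\gamma^\sharp\|_1\to0$. By the Cauchy–Schwarz inequality,
$$1=(\mathrm e_1^Tu)^2\le\Theta_{1,1}\tau^2\qquad\text{and}\qquad a=\mathrm e_1^T\Sigma u\le\tau .$$
Thus $\tau^2\le\tau+o(1)$, so that $\tau\le1+o(1)$. The remaining claims follow because $\Theta_{1,1}=O(1)$. $\square$

**Proof of Lemma 2.2.** Since $mq\sim\chi^2_m$, the variable $q$ has mean $1$ and variance $2/m$. This gives the first claim.

By conditioning we may take $d$ fixed. The Gaussian vector
$$W:=Xd-z\,u^T\Sigma d/\tau^2$$
is uncorrelated with $z$, and hence independent of it. Its entries are i.i.d. and centred, with variance at most $d^T\Sigma d$. So, given $z$, the variable
$$\langle z,W\rangle=\langle z,Xd\rangle-q\,u^T\Sigma d$$
is centred normal with variance at most $\|z\|^2d^T\Sigma d/m$. The normal tail bound gives (3). Then (4) follows from $\|z\|=\tau\sqrt q=O_{\mathbb P}(1)$ and $|(q-1)u^T\Sigma d|\le|q-1|\,\tau\|\Sigma^{1/2}d\|_2$. $\square$

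**Proof of Theorem 2.1.** Put $d:=\hat\beta_{II}-\beta^0$, which is independent of $X_I$. Write $z_I$ and $\epsilon_I$ for the first halves of $z$ and $\epsilon$. By the definition of $\hat b^\sharp_{I,1}$, followed by (4) and (2),
$$\begin{aligned}
\big|a(\hat b^\sharp_{I,1}-\beta_1^0)-\langle z_I,\epsilon_I\rangle\big|&=|a\,d_1-\langle z_I,X_Id\rangle|\\
&\le\lambda^\sharp\|d\|_1+O_{\mathbb P}(n^{-1/2})\|\Sigma^{1/2}d\|_2 .
\end{aligned}$$
By (5), the right side is $o_{\mathbb P}(n^{-1/2})$. The same holds with the halves exchanged. Averaging and dividing by $a$ gives (6).

Conditioning on $X$ shows that $N:=\sqrt n\langle z,\epsilon\rangle/\|z\|$ is exactly $\mathcal N(0,1)$. Also $\|z\|^2/a^2=q\tau^2/a^2=\Theta^\sharp_{1,1}+o_{\mathbb P}(1)$. Therefore
$$\Theta_1^{\sharp T}X^T\epsilon/\sqrt n=N\|z\|/a=(\Theta^\sharp_{1,1})^{1/2}N+o_{\mathbb P}(1). \tag{11}$$
The standardized estimator $S$ thus equals $N+o_{\mathbb P}(1)$. This proves the uniform limit, since for every $\eta>0$ and every $t$
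$$|\mathbb P_{\beta^0}(S\le t)-\Phi(t)|\le\eta+\mathbb P_{\beta^0}(|S-N|>\eta).\qquad\square$$

### 6.2 Proof for Section 3

**Proof of Proposition 3.1.** Assume $h_1>0$; the other sign is symmetric. Test $\beta^0$ against $\beta^0+h/\sqrt n$ by rejecting when $\sqrt n(T-\beta_1^0)>h_1/2$. Convergence of distribution functions to $\Phi$ is uniform, so the two error probabilities sum to $2\Phi(-h_1/(2V))+o(1)$.

Given $X$, the two hypotheses are normal laws with identity covariance whose means are at Euclidean distance $\|Xh\|$. By the Neyman–Pearson lemma, the conditional error probabilities of any test sum to at least $2\Phi(-\|Xh\|/2)$. As $\|Xh\|^2=h^T\Sigma h+o_{\mathbb P}(1)$ and $h^T\Sigma h=O(1)$, we obtain
$$h_1/V\le(h^T\Sigma h)^{1/2}+o(1).$$
The claim follows because $h^T\Sigma h\ge h_1^2/\Theta_{1,1}$, so that $h_1$ is bounded and $h^T\Sigma h$ is bounded away from zero. $\square$

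### 6.3 Proof for Section 4

**Proof of Theorem 4.1.** The first-order conditions for $\hat\gamma$ are
$$\max_{j\ge2}|\langle r,X_j\rangle|\le\lambda,\qquad\langle r,X_{-1}\hat\gamma\rangle=\lambda\|\hat\gamma\|_1 . \tag{12}$$
The second one gives
$$\hat a=\langle r,X_1\rangle,\qquad X\hat\Theta_1=r/\langle r,X_1\rangle . \tag{13}$$

*The residual $r$ is close to $z$.* Apply (3) with $t=\sqrt{2K\log p}$ and $d=\mathrm e_j$ for $j=2,\dots,p$. By (2), $|u^T\Sigma\mathrm e_j|\le\lambda^\sharp$. So with probability at least $1-2p^{1-K}$,
$$\max_{j\ge2}|\langle z,X_j\rangle|\le q\lambda^\sharp+\|z\|\sqrt{2K\log p/n}.$$
With probability tending to one, $q\le K$ and $\|z\|^2=q\tau^2\le K$, and the right side is then at most $\lambda$. On this event, $r-z=X_{-1}(\gamma^\sharp-\hat\gamma)$ and (12) give
$$\|r-z\|^2=\underbrace{\langle r-z,X_{-1}\gamma^\sharp\rangle}_{\le\,2\lambda\|\gamma^\sharp\|_1}+\underbrace{\langle z,X_{-1}\hat\gamma\rangle-\lambda\|\hat\gamma\|_1}_{\le\,0}\le2\lambda\|\gamma^\sharp\|_1 . \tag{14}$$
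Hence $\|r-z\|=o_{\mathbb P}(1)$.

*The variance.* Since $\mathbb E\|X_1\|^2=1$, the Cauchy–Schwarz inequality and (4) with $d=\mathrm e_1$ yield
$$\hat a=\langle r,X_1\rangle=\langle z,X_1\rangle+o_{\mathbb P}(1)=a+o_{\mathbb P}(1).$$
Consequently
$$\|X\hat\Theta_1-X\Theta_1^\sharp\|=\|r/\hat a-z/a\|=o_{\mathbb P}(1). \tag{15}$$
Thus $\hat\Theta_1^T\hat\Sigma\hat\Theta_1=\|X\hat\Theta_1\|^2=\|z\|^2/a^2+o_{\mathbb P}(1)=\Theta^\sharp_{1,1}+o_{\mathbb P}(1)$, which is (9).

*The expansions.* Put $d:=\hat\beta-\beta^0$. By (13), the terms in $d_1$ cancel in (1), and
$$\hat b_1-\beta_1^0=\hat\Theta_1^TX^T\epsilon/n-\langle r,X_{-1}d_{-1}\rangle/\hat a .$$
By (12) and (7), the last term is at most $\lambda\|d\|_1/\hat a=o_{\mathbb P}(n^{-1/2})$ in absolute value. This proves (8).

Given $X$, the variable $(\hat\Theta_1-\Theta_1^\sharp)^TX^T\epsilon/\sqrt n$ is centred normal with standard deviation $\|X\hat\Theta_1-X\Theta_1^\sharp\|$. By (15) it is $o_{\mathbb P}(1)$, which proves (10).

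Finally, (9), (10) and (11) show that the studentized estimator equals $N+o_{\mathbb P}(1)$. The uniform normal limit follows as in Theorem 2.1. $\square$
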